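\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{quo}[lem]{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}


\begin{document}

\title{Finite $p$-groups with the fewest automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
For every prime $p$ and every $n\ge 2$, we show that the minimum of $\log_p|\Aut(G)|$ over the groups $G$ of order $p^n$ lies between $\frac14 n^{3/4}$ and $100\,n^{3/4}$. This determines, up to an absolute constant in the exponent, how small the automorphism group of a finite $p$-group can be.
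\end{abstract}

\section{Introduction}

How few automorphisms can a finite $p$-group have? It was long expected that $|G|$ divides $|\Aut(G)|$ whenever $G$ is a non-abelian finite $p$-group \cite[Problem 12.77]{Ko}. J. Gonz\'alez-S\'anchez and A. Jaikin-Zapirain \cite{GJ} refuted this by producing, for each prime $p$, $p$-groups of unbounded order with $|\Aut(G)|=O(|G|^{40/41})$. They asked whether $|\Aut(G)|\ge \phi(|G|)^\alpha$ holds for some fixed $\alpha>0$ and all finite groups $G$, where $\phi$ is Euler's function (\cite[Question 4.1]{GJ}, \cite[Problem 20.26]{Ko}). Recently Y. Gan, B. Omirov and J. Ruan \cite{GOR} gave a negative answer: for every $\alpha>0$ and every $p\ge 7$, some finite $p$-group violates this inequality.

In the opposite direction, W. Ledermann and B. H. Neumann \cite{LN} proved that the $p$-part $|\Aut(G)|_p$ tends to infinity with $|G|_p$. A bound of J. A. Green \cite{Gr} shows that $\log_p|\Aut(G)|_p$ is at least of order $\sqrt n$ when $|G|=p^n$. Later work improved this estimate but not its order of growth (see \cite{Hy}). In particular, M. V. D. Burmester and T. Exarchakos \cite{BE} obtained $|\Aut(G)|_p\ge p^{\lfloor\sqrt{7n}\rfloor}$ for $n\ge 252$ (we quote this from \cite{GOR}).

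These results place the smallest value of $\log_p|\Aut(G)|$ somewhere between $\sqrt n$ and, for suitable $n$ and $p\ge7$, $o(n)$. We improve both bounds until they meet.

\begin{teo}\label{main}
Let $p$ be a prime and let $n\ge 2$.
\begin{enumerate}
\item There exists a group $G$ of order $p^n$ such that
$$|\Aut(G)|\le p^{100\,n^{3/4}}.$$
\item Every group $G$ of order $p^n$ satisfies
$$|\Aut(G)|\ge |\Aut(G)|_p\ge p^{\frac14 n^{3/4}}.$$
\end{enumerate}
In particular, for each prime $p$ there is a single family $\{G_n\}$ with $|G_n|=p^n$ such that $|\Aut(G_n)|/|G_n|^\epsilon\to 0$ for every $\epsilon>0$.
\end{teo}

We have made no effort to optimize the two constants. Here is where the exponent $3/4$ comes from in each part.
\begin{enumerate}
\item We construct a $p$-group $Q$ of order $p^{O(me)}$ with $|\Aut(Q)|\le |Q|^{22}$, and a central extension $G$ of $Q$ by $Z=(\Z/p^e\Z)^{m^2}$ with $|G/G'|=p^{O(m)}$. Up to a negligible factor, an automorphism of $G$ is described by an automorphism of $Q$ and a homomorphism $G\to Z$. Hence $\log_p|\Aut(G)|=O(me+m^3)$, while $\log_p|G|\ge m^2e$. The best choice is $e=m^2$.

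\item Suppose that $|\Aut(G)|_p=p^h$, that $G/Z(G)$ needs $d$ generators and that $Z(G)$ needs $r$ generators. Central automorphisms give $dr\le h$ and reduce the problem to estimating $G'\cap Z(G)$. It is classical that this group has order at most $|G:Z(G)|^d$. The new ingredient is the inequality
$$|G'\cap Z(G)|\le |G:Z(G)|^{4\sqrt r}.$$
Since $\min\{d,\sqrt r\}\le h^{1/3}$, we obtain $\log_p|G|=O(h^{4/3})$.
\end{enumerate}

The idea of producing a center from the invariants of $\SL_2$ acting on a nilpotent group comes from the Lie algebra of T. Sato \cite{Sa} on which \cite{GJ} is based. Enlarging the center is also the strategy of \cite{GOR}. Those papers start from Lie algebras, whereas we write down the finite groups directly. This keeps the estimates uniform in $m$, $e$ and $p$, and it includes the small primes. The use of central automorphisms for lower bounds goes back to \cite{LN,Gr}.

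Section \ref{central} contains the estimates for central subgroups of $p$-groups. In Section \ref{family} we construct our groups and count their automorphisms. Theorem \ref{main} is proved in Section \ref{proof}. In Section \ref{final} we show that for arbitrary finite groups the exponent $3/4$ has to be replaced by $1/2$.

\section{Central subgroups of finite $p$-groups}\label{central}

For a finite $p$-group $X$ we put $\ell(X)=\log_p|X|$, and we denote by $d(X)$ the minimal number of generators of $X$.

\subsection{Abelian $p$-groups}
Let $A$ be a finite abelian $p$-group. For $k\ge1$, let $d_k(A)=d(A^{p^{k-1}})$. This is the number of factors of order at least $p^k$ in a cyclic decomposition of $A$. The numbers $d_k(A)$ do not increase when $k$ grows, or when $A$ is replaced by a subgroup or a quotient. If $B$ is another finite abelian $p$-group, then
\begin{equation}\label{dk}
\ell(A)=\sum_{k\ge1}d_k(A),\qquad d_k(A\otimes B)=d_k(\Hom(A,B))=d_k(A)d_k(B).
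\end{equation}

\begin{lem}\label{tensor}
Let $A$ and $B$ be finite abelian $p$-groups, and let $X$ be a section of $A\otimes B$ with $d(X)\le r$. Then $\ell(X)\le \frac12\sqrt r\,(\ell(A)+\ell(B))$.
\end{lem}
\begin{proof}
For every $k$ we have
$$d_k(X)\le\min\{r,d_k(A)d_k(B)\}\le\sqrt{r\,d_k(A)d_k(B)}\le \tfrac12\sqrt r\,(d_k(A)+d_k(B)).$$
Now sum over $k$.
\end{proof}

\subsection{The central part of the derived subgroup}
The first of our two bounds is well known (compare with \cite{GNY}).

\begin{lem}\label{boundd}
Let $Z$ be a central subgroup of a finite $p$-group $G$. Then $\ell(G')\le d(G/Z)\,\ell(G/Z)$.
\end{lem}
\begin{proof}
Let $g_1,\ldots,g_d$ generate $G$ modulo $Z$, where $d=d(G/Z)$. Then $G'$ is the derived subgroup of the nilpotent group $\langle g_1,\ldots,g_d\rangle$. By \cite[Lemma 1.23]{DDMS}, each element of this derived subgroup has the form $[x_1,g_1]\cdots[x_d,g_d]$. The factor $[x_i,g_i]$ depends only on the coset $x_iZ$, so $|G'|\le|G:Z|^d$.
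\end{proof}

The second bound involves the number of generators of $Z$ instead. We prove it first for metabelian groups.

\begin{lem}\label{metabelian}
Let $H$ be a finite $p$-group and let $A$ be an abelian normal subgroup such that $H/A$ is abelian. Let $Z\le A$ be central in $H$, with $d(Z)\le r$, where $r\ge1$. Put $a=\ell(A/Z)$ and $b=\ell(H/A)$. Then
$$\ell(H'\cap Z)\le \tfrac12\sqrt r\,(5a+3b).$$
\end{lem}
\begin{proof}
For $g\in H$, the map $x\mapsto[x,g]$ is an endomorphism of $A$ which is trivial on $Z$. It commutes with the action of $H$, because $H$ acts on $A$ through the abelian group $H/A$. Hence its image $[A,g]$ is normal in $H$, and $\ell([A,g])\le a$.

Put $j=\lfloor a/\sqrt r\rfloor$ and $B=\{x\in A\mid x^{p^j}\in Z\}$. Since $A/B\cong(A/Z)^{p^j}$, the number $\delta=d(A/B)$ satisfies
$$\delta=d_{j+1}(A/Z)\le \frac{a}{j+1}\le\sqrt r.$$
The subgroup $[A,H]B/B$ of $A/B$ needs at most $\delta$ generators. By the Burnside basis theorem, they can be chosen among the images of the commutators $[x,g]$ with $x\in A$ and $g\in H$. So there are $g_1,\ldots,g_\delta\in H$ such that
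\begin{equation}\label{few}
[A,H]\le [A,g_1]\cdots[A,g_\delta]B.
\end{equation}
Consider the following ascending chain of normal subgroups of $H$:
$$K_0=1,\quad K_1=[B,H],\quad K_2=K_1[A,g_1]\cdots[A,g_\delta],\quad K_3=[A,H],\quad K_4=H'.$$
Let $X_i=(K_i\cap Z)/(K_{i-1}\cap Z)$ for $1\le i\le4$. Then $d(X_i)\le r$, the group $X_i$ embeds in $K_i/K_{i-1}$, and $\ell(H'\cap Z)=\sum_{i}\ell(X_i)$. We estimate the four terms in turn.

If $x\in B$ and $g\in H$, then $[x,g]^{p^j}=[x^{p^j},g]=1$. Thus the exponent of the abelian group $K_1$ divides $p^j$, and $\ell(X_1)\le rj\le a\sqrt r$.

Next, $\ell(X_2)\le\ell(K_2/K_1)\le\delta a\le a\sqrt r$.

By (\ref{few}) we have $K_3\le K_2B$, and so $[K_3,H]\le K_2$. Therefore the map $(xZ,gA)\mapsto[x,g]K_2$ is multiplicative in both variables, and $K_3/K_2$ is a quotient of $A/Z\otimes H/A$. Lemma \ref{tensor} gives $\ell(X_3)\le\frac12\sqrt r\,(a+b)$.

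Finally, $A/K_3$ is central in $H/K_3$ and contains its derived subgroup. Hence $K_4/K_3$ is a quotient of $H/A\otimes H/A$, and Lemma \ref{tensor} gives $\ell(X_4)\le b\sqrt r$.

Adding the four estimates proves the lemma.
\end{proof}

\begin{pro}\label{boundr}
Let $Z$ be a central subgroup of a finite $p$-group $G$. Then
$$\ell(G'\cap Z)\le 4\sqrt{d(Z)}\;\ell(G/Z).$$
\end{pro}
\begin{proof}
We may assume that $r=d(Z)\ge1$. Let $G=G^{(0)}\ge G^{(1)}\ge\cdots$ be the derived series, and put $\ell_i=\ell(G^{(i)}Z/G^{(i+1)}Z)$, so that $\sum_{i\ge0}\ell_i=\ell(G/Z)$. For $i\ge0$ we apply Lemma \ref{metabelian} to
$$H=G^{(i)}Z/G^{(i+2)},\qquad A=G^{(i+1)}Z/G^{(i+2)},\qquad \bar Z=G^{(i+2)}Z/G^{(i+2)}.$$
Here $H'=G^{(i+1)}/G^{(i+2)}$, so the modular law gives
$$H'\cap\bar Z\cong (G^{(i+1)}\cap Z)/(G^{(i+2)}\cap Z).$$
Consequently,
$$\ell(G^{(i+1)}\cap Z)-\ell(G^{(i+2)}\cap Z)\le\tfrac12\sqrt r\,(5\ell_{i+1}+3\ell_i).$$
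The proposition follows by summing over $i\ge0$.
\end{proof}

\subsection{Central automorphisms}
If $Z$ is a central subgroup of a finite group $G$, then an automorphism which acts trivially on $G/Z$ has the form $x\mapsto xf(x)$ with $f\in\Hom(G,Z)$. Conversely, every such map is an endomorphism of $G$. We need the following standard consequences.

\begin{lem}\label{centralaut}
Let $G$ be a finite $p$-group, let $Z=Z(G)$ and let $|\Aut(G)|_p=p^h$. Then
$$\ell(G/Z)\le h,\qquad d(G/Z)\,d(Z)\le h,\qquad \ell(ZG'/G')\le h+d(Z).$$
If $G$ is abelian, then $\ell(G)\le h+1$.
\end{lem}
\begin{proof}
The first inequality holds because $G/Z\cong\Inn(G)$. The maps $x\mapsto xf(xZ)$ with $f\in\Hom(G/Z,Z)$ form a subgroup of $\Aut(G)$ isomorphic to $\Hom(G/Z,Z)$. This gives the second inequality.

If $f\in\Hom(G,Z^p)$, then $x\mapsto xf(x)$ induces the identity on the Frattini quotient of $G$, so it is an automorphism. Hence the automorphisms acting trivially on $G/Z^p$ form a group of order $|\Hom(G/G',Z^p)|$, which is a power of $p$. The group $Y=ZG'/G'$ is both a subgroup of $G/G'$ and a quotient of $Z$. By (\ref{dk}),
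$$h\ge\sum_{k\ge1}d_k(G/G')d_{k+1}(Z)\ge\sum_{k\ge1}d_k(Y)d_{k+1}(Y)\ge\sum_{k\ge1}d_{k+1}(Y)\ge\ell(Y)-d(Z).$$

Finally, let $G\ne1$ be abelian and write $G=\langle x\rangle\times K$, where $x$ has maximal order. The automorphisms which fix $K$ pointwise and send $x$ to an element of $x\langle x^p\rangle K$ form a group of order $|G|/p$.
\end{proof}

\section{A family of central extensions and their automorphisms}\label{family}

\subsection{The acting group}
We use a finite ring $R$, an ideal $I$ of $R$ and an integer $\kappa$, chosen in one of two ways:
\begin{enumerate}
\item[(a)] $R=\Z/p^e\Z$ with $e\ge1$, $I=pR$ and $\kappa=1$;
\item[(b)] $R=I=\F_{p^2}$ and $\kappa=2$.
\end{enumerate}
In both cases the additive groups of $R$ and $I$ can be generated by $\kappa$ elements. Case (b) is needed only in Section \ref{final}.

Let $\Gamma$ be the subgroup of $\SL_2(R)$ generated by the matrices
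$$u^+(a)=\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad u^-(a)=\begin{pmatrix}1&0\\a&1\end{pmatrix}\qquad(a\in I).$$
It can be generated by $2\kappa$ elements, and $|\Gamma|\le|\SL_2(R)|\le|R|^3$. The group $\Gamma$ acts on the polynomial ring $R[s,t]$: the matrix $u^+(a)$ fixes $s$ and sends $t$ to $t+as$, while $u^-(a)$ fixes $t$ and sends $s$ to $s+at$. We denote by
$$W=Rs\oplus Rt\qquad\text{and}\qquad S=Rs^2\oplus Rst\oplus Rt^2$$
the modules of linear and quadratic forms. For a $\Gamma$-module $M$, we write $M^\Gamma$ for the submodule of fixed points.

\begin{lem}\label{gamma}
In case {\rm(a)}, $\Gamma$ is a $p$-group, $\ell(\Gamma/\Gamma')\le6$, $\ell(W/[W,\Gamma])\le2$, and $p^2$ annihilates $W^\Gamma$ and $S^\Gamma$. In case {\rm(b)}, $\Gamma$ is perfect, $W=[W,\Gamma]$, and $W^\Gamma$ and $S^\Gamma$ are zero.
\end{lem}
\begin{proof}
We have $(u^+(a)-1)(c_1s+c_2t)=ac_2s$, and symmetrically for $u^-(a)$. Hence $[W,\Gamma]=IW$ and $IW^\Gamma=0$, which proves the statements about $W$. Also,
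$$(u^+(a)-1)(c_1s^2+c_2st+c_3t^2)=(ac_2+a^2c_3)s^2+2ac_3\,st.$$
Suppose that $c_1s^2+c_2st+c_3t^2\in S^\Gamma$. In case (a), taking $a=p$ gives $2pc_3=0$, so $p^2c_3=0$ and then $pc_2=0$. By symmetry, $p^2c_1=0$. In case (b), the polynomial $c_2X+c_3X^2$ has at least four roots, so $c_2=c_3=0$. By symmetry, $c_1=0$.

In case (b), $\Gamma=\SL_2(\F_{p^2})$ is perfect. In case (a), $\Gamma$ is a $p$-group because its elements are congruent to the identity modulo $p$. Put $c=1+p^2$ and $D=\diag(c,c^{-1})$. The identity
$$u^+(p)\,u^-(p)=u^-(p/c)\,D\,u^+(p/c)$$
shows that $D\in\Gamma$. Conjugation by $D$ or by $D^{-1}$ raises each of the two generators $u^\pm(p)$ to the power $c^2$. So $c^2-1=p^2(p^2+2)$ annihilates $\Gamma/\Gamma'$. This integer is not divisible by $p^4$, and therefore $\ell(\Gamma/\Gamma')\le6$.
\end{proof}

\subsection{The construction}
Fix $m\ge1$ and consider the $\Gamma$-modules
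$$V=W^{m+1}\oplus W^{m+1},\qquad P=S\oplus S\oplus W.$$
We write elements of $V$ as $v=(x,y)$, where $x=(x_0,\ldots,x_m)$ and $y=(y_0,\ldots,y_m)$. The set
$$\Omega=\{(i,j)\mid 0\le i,j\le m,\ j\ne i,\ j\ne i+1\}$$
has $m^2$ elements. Let $\pi:R^\Omega\to Z$ be any epimorphism of additive groups, and let $\Gamma$ act trivially on $Z$. For $v=(x,y)$ and $v'=(x',y')$, define $\beta(v,v')\in P\oplus Z$ by
$$\beta(v,v')=\Big(\sum_{i=0}^m x_iy'_i,\ \ \sum_{i=0}^{m-1}x_iy'_{i+1},\ \ 0,\ \ \pi\big((\det(x_i,y'_j))_{(i,j)\in\Omega}\big)\Big).$$
Here the products are taken in $R[s,t]$, and $\det$ is the determinant with respect to the basis $s,t$ of $W$. The map $\beta$ is biadditive and $\Gamma$-equivariant. Hence the rule
$$(v,c)(v',c')=(v+v',\,c+c'+\beta(v,v'))$$
turns $V\times(P\oplus Z)$ into a group $N$, on which $\Gamma$ acts by automorphisms. The subgroup $P\oplus Z$ is central in $N$, and
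\begin{equation}\label{comm}
[(v,c),(v',c')]=\beta(v,v')-\beta(v',v).
\end{equation}
We put
$$G=N\rtimes\Gamma\qquad\text{and}\qquad Q=G/Z.$$
In case (a) these are $p$-groups. The group $Q$ does not depend on $\pi$, and
\begin{equation}\label{orderQ}
|Q|=|V|\,|P|\,|\Gamma|\le|R|^{4m+15}.
\end{equation}

For $w,w'\in W$, let $\langle w,w'\rangle$ be the coefficient of $st$ in $ww'$. This is a symmetric form with Gram matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The coefficients of $st$ in the first two coordinates of (\ref{comm}) are the $R$-bilinear forms
$$\omega_0(v,v')=\sum_{i=0}^m\big(\langle x_i,y'_i\rangle-\langle x'_i,y_i\rangle\big),\qquad
\omega_1(v,v')=\sum_{i=0}^{m-1}\big(\langle x_i,y'_{i+1}\rangle-\langle x'_i,y_{i+1}\rangle\big).$$
The form $\omega_0$ is non-degenerate. Moreover, $\omega_1(v,v')=\omega_0(Tv,v')$, where
$$T(x,y)=\big((0,x_0,\ldots,x_{m-1}),(y_1,\ldots,y_m,0)\big).$$
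As an $R[T]$-module, $V$ is generated by the two copies of $W$ in the positions $x_0$ and $y_m$, hence by four elements.

\begin{lem}\label{structure}
We have
$$G/G'\cong\Gamma/\Gamma'\times(W/[W,\Gamma])^{2m+3}\qquad\text{and}\qquad Z(G)=P^\Gamma\oplus Z.$$
\end{lem}
\begin{proof}
Take $v=(x,0)$ and $v'=(0,y')$, where all entries other than $x_i$ and $y'_j$ are zero. If $j=i$, the commutator (\ref{comm}) is the element $x_iy'_j$ of the first copy of $S$. If $j=i+1$, it is the same element of the second copy. Otherwise it is the image under $\pi$ of $\det(x_i,y'_j)$ placed in position $(i,j)$. It follows that $N'=S\oplus S\oplus0\oplus Z$. Thus $N/N'\cong V\oplus W\cong W^{2m+3}$ as $\Gamma$-modules, which gives the first claim.

The group $\Gamma$ acts faithfully on $P$, because $W$ is a summand of $P$. Hence $Z(G)\le C_G(P)=N$. Since $\omega_0$ is non-degenerate, $Z(N)=P\oplus Z$. The second claim follows by taking the fixed points of $\Gamma$.
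\end{proof}

\subsection{Counting automorphisms}
The main point of the construction is that the exponent in the next proposition does not depend on $m$.

\begin{pro}\label{autQ}
We have $|\Aut(Q)|\le|Q|^{18\kappa+4}$.
\end{pro}
\begin{proof}
Write $Q=\bar N\rtimes\Gamma$, where $\bar N=N/Z$. Let $A$ be the group of automorphisms of $Q$ which fix the subgroup $P\rtimes\Gamma$ pointwise. This subgroup can be generated by $8\kappa+2\kappa$ elements, so
$$|\Aut(Q):A|\le|Q|^{10\kappa}.$$

Let $\alpha\in A$. Since $\bar N=C_Q(P)$, the automorphism $\alpha$ preserves $\bar N$ and induces an additive automorphism $\psi$ of $V=\bar N/P$. The commutators of elements of $\bar N$ lie in $P$, so they are fixed by $\alpha$. Hence $\psi$ preserves $\omega_0$ and $\omega_1$. Let $\theta$ be either $T$ or multiplication by an element of $R$. Then $\psi$ preserves the form $\omega_0(\theta v,v')$, and therefore
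$$\omega_0(\psi\theta v,\psi v')=\omega_0(\theta v,v')=\omega_0(\theta\psi v,\psi v')\qquad\text{for all }v,v'\in V.$$
As $\psi$ is surjective and $\omega_0$ is non-degenerate, $\psi\theta=\theta\psi$. Thus $\psi$ is $R[T]$-linear, and it is determined by the images of four elements. So the image of $A$ in $\Aut(V)$ has order at most $|V|^4$.

Suppose now that $\psi=1$. Then there is $f\in\Hom(V,P)$ such that $\alpha(g)=gf(gP)$ for all $g\in\bar N$. This homomorphism determines $\alpha$, because $\alpha$ fixes $\Gamma$ pointwise. The additive group $V$ is generated by $\kappa(4m+4)$ elements, so
$$|\Hom(V,P)|\le|P|^{\kappa(4m+4)}=|V|^{8\kappa}.$$
Altogether, $|\Aut(Q)|\le|Q|^{10\kappa}|V|^{4+8\kappa}\le|Q|^{18\kappa+4}$.
\end{proof}

\begin{cor}\label{autG}
In case {\rm(a)},
$$\log_p|\Aut(G)|\le22(4m+15)e+(4m+12)m^2+16(m^2+8).$$
In case {\rm(b)}, the group $G$ is perfect and $|\Aut(G)|\le p^{80(4m+15)}$.
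\end{cor}
\begin{proof}
Let $A_Z$ be the stabilizer of $Z$ in $\Aut(G)$. The kernel of the natural map $A_Z\to\Aut(Q)$ has at most $|\Hom(G,Z)|$ elements. Hence
\begin{equation}\label{three}
|\Aut(G)|\le|\Aut(Q)|\cdot|\Hom(G,Z)|\cdot|\Aut(G):A_Z|.
\end{equation}
By Proposition \ref{autQ} and (\ref{orderQ}), the first factor is at most $p^{22(4m+15)e}$ in case (a), and at most $p^{80(4m+15)}$ in case (b).

In case (b), Lemmas \ref{gamma} and \ref{structure} show that $G$ is perfect and $Z=Z(G)$. So the other two factors in (\ref{three}) are equal to $1$.

In case (a), the same lemmas give $\ell(G/G')\le4m+12$. Since $d(Z)\le m^2$, the second factor is at most $p^{(4m+12)m^2}$. They also give $d(Z(G))\le m^2+8$ and $|Z(G):Z|=|P^\Gamma|=p^c$ with $c\le16$. The image of $Z$ under an automorphism is a subgroup of index $p^c$ in $Z(G)$, so it is reached from $Z(G)$ by passing $c$ times to a maximal subgroup. At each step there are fewer than $p^{m^2+8}$ choices. Thus the third factor is at most $p^{16(m^2+8)}$.
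\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\begin{proof}[Proof of part (1)]
If $n\le10^8$, then $n\le100\,n^{3/4}$, and the cyclic group of order $p^n$ has the required property. Assume that $n>10^8$, and put
$$m=\lceil n^{1/4}\rceil,\qquad e=\lceil n/m^2\rceil.$$
Then $100<m\le1.01\,n^{1/4}$ and $e\le m^2$. Let $Q$ be the group of Section \ref{family} in case (a), with these parameters. By (\ref{orderQ}),
$$\ell(Q)\le(4m+15)m^2\le5m^3\le n.$$
Hence $0\le n-\ell(Q)\le em^2=\ell(R^\Omega)$, and we can choose $\pi:R^\Omega\to Z$ so that $\ell(Z)=n-\ell(Q)$. The corresponding group $G$ has order $p^n$. By Corollary \ref{autG},
$$\log_p|\Aut(G)|\le92m^3+358m^2+128\le96m^3\le100\,n^{3/4}.\qedhere$$
\end{proof}

\begin{proof}[Proof of part (2)]
Let $|G|=p^n$ and $|\Aut(G)|_p=p^h$. Since $5^{3/4}<4$, it is enough to show that $n\le5h^{4/3}$. If $G$ is abelian, Lemma \ref{centralaut} gives $h\ge n-1\ge1$, and so $n\le2h$.

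Assume that $G$ is not abelian. Put $Z=Z(G)$, $d=d(G/Z)$ and $r=d(Z)$. Then $d\ge2$. By Lemma \ref{centralaut}, $dr\le h$, so $h\ge2$ and $r\le h/2$. The same lemma now gives
$$\ell(G/Z)+\ell(Z/(G'\cap Z))\le h+(h+r)\le\tfrac52h.$$
By Lemma \ref{boundd} and Proposition \ref{boundr},
$$\ell(G'\cap Z)\le h\min\{d,4\sqrt r\}\le h\,\big(d\cdot(4\sqrt r)^2\big)^{1/3}\le16^{1/3}h^{4/3}.$$
Since $h\ge2$, we conclude that
$$n\le\tfrac52h+16^{1/3}h^{4/3}\le\big(\tfrac52\cdot2^{-1/3}+16^{1/3}\big)h^{4/3}\le5h^{4/3}.\qedhere$$
\end{proof}

\section{Final remarks}\label{final}

Let $g_p(h)$ be the least integer such that $p^h$ divides $|\Aut(G)|$ for every finite group $G$ with $|G|_p\ge p^{g_p(h)}$. Green's theorem \cite{Gr} states that
\begin{equation}\label{green}
g_p(h)\le\tfrac12h(h+3)+1.
\end{equation}
By Theorem \ref{main}, the analogous function for $p$-groups has order of growth exactly $h^{4/3}$. For arbitrary finite groups the situation is different. The next result gives the correct replacement for the inequality proposed in \cite[Question 4.1]{GJ}.

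\begin{pro}\label{general}
Every finite group $G$ with $|G|>2$ satisfies
$$\log_2|\Aut(G)|\ge\sqrt{\tfrac18\log_2|G|}.$$
Conversely, for every prime $p$ and every $m\ge1$ there is a finite perfect group $G$ with $|G|_p\ge p^{2m^2}$ and $|\Aut(G)|\le p^{80(4m+15)}$.
\end{pro}
\begin{proof}
For the second statement, take $Z=R^\Omega$ in case (b) of Corollary \ref{autG}.

The first statement is a consequence of (\ref{green}). Put $L=\log_2|\Aut(G)|\ge1$ and write $|\Aut(G)|_p=p^{h_p}$. If $h_p\ge1$, then
$$\log_p|G|_p\le\tfrac12(h_p+1)(h_p+4)\le5h_p^2.$$
The primes with $h_p=0$ do not divide $|G:Z(G)|$. So the corresponding Hall subgroup $C$ of $Z(G)$ is a Hall subgroup of $G$, and it is a direct factor by the Schur--Zassenhaus theorem. Thus $|\Aut(C)|$ divides $|\Aut(G)|$. By the abelian case of Lemma \ref{centralaut}, $C$ is cyclic of square-free order, and hence $|C|\le2\phi(|C|)^2\le2|\Aut(G)|^2$. Therefore
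$$\log_2|G|\le1+2L+5\sum_ph_p^2\log_2p\le1+2L+5L^2\le8L^2.\qedhere$$
\end{proof}

Taking $p=2$ in the second statement shows that the first is optimal up to the constant. The second statement also shows that $g_p$ grows quadratically for every prime $p$. For odd $p$, even the leading term of (\ref{green}) is correct.

\begin{pro}
If $p$ is odd and $h\ge2$, then $g_p(h)>\frac12h(h-1)$.
\end{pro}
\begin{proof}
Put $m=h-1$. Let $F$ be the free group on $x_1,\ldots,x_m$ in the variety of groups of exponent $p$ and class at most $2$, so that $|F|=p^{m(m+1)/2}$. Let $\tau$ be the automorphism of $F$ which inverts every $x_i$. It centralizes $F'$. Put $H=F\rtimes\langle\tau\rangle$.

Choose distinct odd primes $q_1,\ldots,q_m$ congruent to $-1$ modulo $p$, and let $W_i$ be the additive group of $\F_{q_i^2}$. We let $x_i$ act on $W_i$ as multiplication by a primitive $p$th root of unity, $\tau$ as the Frobenius map, and the other $x_j$ trivially. The image $D_i$ of $H$ in $\GL_2(\F_{q_i})$ is dihedral of order $2p$, and its centralizer consists of the $q_i-1$ scalar matrices. Hence the normalizer of $D_i$ has order not divisible by $p^2$.

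Let $E=W_1\times\cdots\times W_m$ and $G=E\rtimes H$. The group $H/F'$ acts faithfully on $E$, so the central subgroup $F'$ is the largest normal $p$-subgroup of $G$. Since $G$ has no quotient of order $p$, the group $\Aut(G)$ embeds in $\Aut(G/F')$. Each $W_i$ is a normal Sylow subgroup of $G/F'$, and all complements of $E$ in $G/F'$ are conjugate under $E$. So the stabilizer of $H/F'$ in $\Aut(G/F')$ has index prime to $p$. This stabilizer acts faithfully on $E$, and hence embeds in the direct product of the normalizers of the $D_i$. Thus $|\Aut(G)|_p\le p^{h-1}$, while $|G|_p=p^{h(h-1)/2}$.
\end{proof}

For $p$-groups we have not determined the leading constant. Let $\mu_p(n)$ be the minimum of $\log_p|\Aut(G)|$ over the groups $G$ of order $p^n$.

\begin{quo}
Does $\mu_p(n)/n^{3/4}$ converge as $n\to\infty$? If so, does the limit depend on $p$?
\end{quo}

\end{document}
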